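\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\fw}{\operatorname{fw}}
\newcommand{\pack}{\operatorname{pack}}

\title{Bidimensionality and Kernels without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fomin, Lokshtanov, Saurabh, and Thilikos [{\em Bidimensionality and kernels}, SIAM J. Comput., 49 (2020)] obtained linear kernels for bidimensional problems that are definable in Counting Monadic Second Order Logic (CMSO) and linear-separable. We determine what happens when the last hypothesis is weakened or removed. Our main result is that every CMSO-definable minor-bidimensional minimization problem has a kernel with $\cO(k^2)$ vertices on $H$-minor-free graphs. Neither separability nor finite integer index is assumed. The bound is optimal: one such problem has no kernel with $o(k^2)$ vertices unless ${\sf P}={\sf NP}$. We also prove that the linear kernels of Fomin et al.\ exist under separability with an arbitrary function, and that for contraction-bidimensional problems they extend to no minor-closed class beyond the apex-minor-free ones, unless ${\sf P}={\sf NP}$.
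\end{abstract}

\noindent{\bf Keywords:} Kernelization, Bidimensionality, Protrusions, Monadic second order logic

\section{Introduction}

Bidimensionality goes back to Demaine, Fomin, Hajiaghayi, and Thilikos~\cite{DFHT}. It concerns problems whose optimum does not increase under taking minors (or contractions) and is quadratic on grids. {\sc Feedback Vertex Set}, {\sc Cycle Packing}, and {\sc Dominating Set} are standard examples. The theory was designed for subexponential parameterized algorithms, and the same paper asked whether it also explains the existence of small kernels. A kernel is a polynomial-time algorithm that shrinks an instance $(G,k)$ to an equivalent instance of the same problem whose size is bounded in terms of the solution size $k$.

Building on the protrusion method of Bodlaender et al.~\cite{BFLPST}, Fomin, Lokshtanov, Saurabh, and Thilikos gave the following answer. (Definitions are in Section~\ref{sec:prelim}.)

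\begin{proposition}[\cite{FLST}]\label{prop:flst}
Let $\Pi$ be CMSO-definable and linear-separable. If $\Pi$ is minor-bidimensional, it has a linear kernel on $H$-minor-free graphs for each graph $H$. If $\Pi$ is contraction-bidimensional, the same holds for each apex graph $H$.
\end{proposition}

Separability says that an optimum solution stays nearly optimal on each side of a small separator. It is used twice in~\cite{FLST}: to decompose the graph into protrusions, and to obtain finite integer index (FII), which allows each protrusion to be replaced by one of constant size. It is also a fragile property. For instance, covering by $k$ vertices all edges that lie on cycles is a minor-bidimensional problem, but it is not separable, as one sees by cutting a long cycle into a path.

In this work we show that minimization problems do not need separability. Our main result is the following.

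\begin{theorem}\label{thm:main}
Every CMSO-definable minor-bidimensional minimization problem has a kernel with $\cO(k^2)$ vertices on $H$-minor-free graphs, and a kernel with $\cO(k^2\log k)$ vertices on $H$-topological-minor-free graphs, for every fixed graph $H$.
\end{theorem}

To our knowledge, no polynomial kernel was known in this generality even on planar graphs. One would like the kernel to be linear, as in Proposition~\ref{prop:flst}. This is impossible, and the quadratic bound is exact.

\begin{theorem}\label{thm:lower}
There is a CMSO-definable minor-bidimensional minimization problem that has no kernel with $o(k^2)$ vertices on projective-planar (hence on $K_7$-minor-free) graphs, unless ${\sf P}={\sf NP}$.
\end{theorem}

For linear kernels some further hypothesis is therefore necessary. We show that separability with any error function is enough.

\begin{theorem}\label{thm:linear}
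Let $\Pi$ be CMSO-definable and separable, and let $H$ be a graph. If $\Pi$ is minor-bidimensional, it has a kernel with $\cO(k)$ vertices on $H$-minor-free graphs and a kernel with $\cO(k\log k)$ vertices on $H$-topological-minor-free graphs. If $\Pi$ is contraction-bidimensional and $H$ is an apex graph, it has a kernel with $\cO(k)$ vertices on $H$-minor-free graphs.
\end{theorem}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:linear} do not use quadratic growth on grids. It suffices that the optimum is unbounded on them.

Fomin et al.\ close their paper by asking which conditions give kernels for contraction-bidimensional problems on all $H$-minor-free graphs. We show that the conditions of Proposition~\ref{prop:flst} do not.

\begin{theorem}\label{thm:apex}
There is a CMSO-definable linear-separable contraction-bidimensional problem that is {\sf coNP}-hard on apex graphs for $k=1$. Hence, unless ${\sf P}={\sf NP}$, it has a kernel on a minor-closed class only if that class excludes an apex graph.
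\end{theorem}

Two simple examples complete the picture. {\sc Longest Path} is a maximization problem that is bidimensional in both senses. Dominating at least one connected component with $k$ vertices is a contraction-bidimensional minimization problem. Both are CMSO-definable and {\sf NP}-complete on planar graphs, and for both the disjoint union is an OR-composition. By~\cite{BDFH} they have no polynomial kernel on planar graphs unless ${\sf NP}\subseteq{\sf coNP/poly}$. Under this complexity assumption, the worst-case kernel sizes of CMSO-definable problems are as follows.

\begin{center}
\begin{tabular}{l|ccc}
 & separable & minimization & maximization\\ \hline
minor-bidim., $H$-minor-free & $\cO(k)$ & $\Theta(k^2)$ & not polynomial\\
contraction-bidim., apex-minor-free & $\cO(k)$ & not polynomial & not polynomial
\end{tabular}
\end{center}

\paragraph{Overview of the proofs.}
The decomposition into protrusions comes from the Erd\H{o}s--P\'osa property of grid minors. It is enough to show that $m$ disjoint copies of a fixed grid force the optimum to be at least $m$. For minimization problems this follows from definability alone, because a copy that the solution misses can be exchanged for an arbitrarily large grid.

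The main difficulty is to shrink a protrusion without FII. Its behavior is described by a table of costs whose entries can differ by as much as $k$, so it has no replacement of constant size. We show that it has one of size $\cO(k)$. We cut the protrusion into $N\ge k+1$ pieces along a linked tree decomposition. Since the problem is minor-closed, a solution may pretend that an extra gadget has been inserted at a cut, and so it may change its state there at constant cost. A combinatorial lemma (Lemma~\ref{lem:tree}) then shows that the largest costs that optimal solutions ever pay in the individual pieces add up to $\cO(k+N)$. In a typical piece only costs below a constant matter, and such a piece can be replaced.

For Theorem~\ref{thm:lower} we design a problem that is easy unless the input contains $\Theta(k)$ protrusions of size $\Theta(k)$ each. A subquadratic kernel would turn a hard instance into a smaller hard instance, and could be iterated.

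The paper is organized as follows. Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:decomp} finds the protrusions and Section~\ref{sec:replace} replaces them. Theorems~\ref{thm:main} and~\ref{thm:linear} are derived in Section~\ref{sec:together}, and Theorems~\ref{thm:lower} and~\ref{thm:apex} are proved in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open questions.

\paragraph{Related results.}
Kim et al.~\cite{Kim} gave linear kernels on $H$-topological-minor-free graphs for problems that have FII and whose yes-instances have treewidth modulators of size $\cO(k)$. Bertram et al.~\cite{BHJK} made these kernels dynamic, under the same hypotheses.

Without FII, the closest result is that of Bodlaender et al.~\cite{BFLPST} on coverable CMSO problems in bounded genus. They obtain a quadratic kernel for an \emph{annotated} version of the problem, in which some vertices are marked. They return to the original problem through an {\sf NP}-hardness reduction, which needs extra assumptions and loses an unspecified polynomial. Theorem~\ref{thm:main} uses no annotations. The particular case of $\mathcal F$-{\sc Deletion}, with a planar graph in $\mathcal F$ and disconnected graphs allowed, also lacks FII. It has a polynomial kernel on all graphs~\cite{FLMS}, and Sharma and W{\l}odarczyk~\cite{SW} recently gave a linear kernel on $H$-topological-minor-free graphs. Theorem~\ref{thm:lower} shows that their bound does not extend to all minor-bidimensional minimization problems.

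We borrow several ideas. The Erd\H{o}s--P\'osa property was used to kernelize packing problems by Garnero et al.~\cite{GPST}. Linked tree decompositions are due to Thomas~\cite{Thomas}, and Lagergren~\cite{Lagergren} used them to bound the size of obstructions. Iterating a kernel to contradict ${\sf P}\neq{\sf NP}$ is an idea of Chen, Flum, and M\"uller~\cite{CFM}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple. For $L\subseteq V(G)$, $N(L)$ is the set of vertices outside $L$ with a neighbor in $L$, and $\partial(L)$ is the set of vertices in $L$ with a neighbor outside $L$. The \emph{adhesion set} of an edge of a tree decomposition is the intersection of its two bags. A \emph{treewidth-$\eta$-modulator} is a set $X$ with $\tw(G-X)\le\eta$. An \emph{$a$-protrusion} is a set $R$ with $|N(R)|\le a$ and $\tw(G[R])\le a$; note that we do not count the boundary as part of $R$. A graph is an \emph{apex graph} if deleting some vertex makes it planar.

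We write $\boxplus_j$ for the grid on $\{1,\dots,j\}^2$. The graph $\Gamma_j$ arises from it by adding all edges $(x+1,y)(x,y+1)$ and joining the \emph{corner} $(j,j)$ to every other vertex of the border. We let $\pack_j(G)$ be the largest $m$ such that $m\boxplus_j$, the disjoint union of $m$ grids, is a minor of $G$.

\paragraph{Problems.}
We follow~\cite{FLST}. CMSO is monadic second order logic with quantification over vertex sets and edge sets and with counting modulo constants; see~\cite{CE}. A \emph{CMSO-definable problem} is given by a CMSO sentence $\varphi$ about pairs $(G,S)$, where $S$ is always a vertex set or always an edge set, and by a choice between minimization and maximization. The set $S$ is a \emph{solution} if $(G,S)\models\varphi$. The optimum size of a solution is $\OPT(G)$. If there is no solution, it is $+\infty$ for minimization and $-\infty$ for maximization. An instance $(G,k)$ asks whether $\OPT(G)\le k$, respectively $\OPT(G)\ge k$.

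A problem is \emph{minor-closed} (\emph{contraction-closed}) if $\OPT(G')\le\OPT(G)$ for every minor (contraction) $G'$ of $G$. It is \emph{minor-bidimensional} if it is minor-closed and $\OPT(\boxplus_j)=\Omega(j^2)$, and \emph{contraction-bidimensional} if it is contraction-closed and $\OPT(\Gamma_j)=\Omega(j^2)$. It is \emph{separable} if there is a function $f\colon\mathbb N\to\mathbb N$ such that
\[
\bigl|\,\OPT(G[L])-|S\cap L|\,\bigr|\le f(|\partial(L)|)
\]
for every graph $G$, every optimum solution $S$, and every $L\subseteq V(G)$. For edge sets, $S\cap L$ means $S\cap E(G[L])$. We take $f$ non-decreasing. The problem is \emph{linear-separable} if one can take $f(t)=ct$.

A \emph{kernel} on a class $\cG$ maps, in polynomial time, each instance $(G,k)$ with $G\in\cG$ to an equivalent instance $(G',k')$ of the same problem whose size is bounded in terms of $k$. Our kernels satisfy $G'\in\cG$ and $k'\le k$; our lower bounds assume neither. We count vertices, since in all our classes the number of edges is linear in the number of vertices.

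\paragraph{Boundaried graphs and types.}
An \emph{$s$-boundaried graph} $P$ has $s$ pairwise non-adjacent vertices labelled $1,\dots,s$. An \emph{annotation} of $P$ is a set of unlabelled vertices (or of edges, for an edge problem). If $F$ is any graph with $s$ labelled vertices, adjacent or not, then $P\oplus F$ is obtained by identifying equal labels. A protrusion $R$ of $G$ gives a decomposition $G=P\oplus F$ in which $F=G-R$ and $P$ consists of $R\cup N(R)$ and the edges that meet $R$.

A boundaried graph $J$ is a \emph{minor} of $J'$ if it has a minor model in $J'$ in which the branch set of each labelled vertex contains the vertex with the same label. In this case $J\oplus F$ is a minor of $J'\oplus F$.

Fix $\varphi$ and a CMSO sentence $\psi$ defining the class $\cG$ on which we work. Excluding a fixed minor or topological minor is expressible in this way. Annotated $s$-boundaried graphs $(P,S)$ and $(P',S')$ have the same \emph{type} if, for every $F$ and every set $S_F$ of vertices (edges) of $F$, the pairs $(P\oplus F,S\cup S_F)$ and $(P'\oplus F,S'\cup S_F)$ agree on both $\varphi$ and $\psi$. For each $s$ there are finitely many types~\cite{Courcelle}. On graphs of bounded treewidth, the minimum and maximum size of an annotation of a given type can be computed in polynomial time~\cite{ALS}.

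\paragraph{Known tools.}
The first statement below combines the Grid Theorem~\cite{RS} with the Erd\H{o}s--P\'osa bounds of Cames van Batenburg et al.~\cite{CHJR} for all graphs and of Fomin, Saurabh, and Thilikos~\cite{FST} for $H$-minor-free graphs.

\begin{proposition}\label{prop:ep}
For every $j$ there is $\eta$ such that every graph $G$ has a treewidth-$\eta$-modulator of size $\cO_j(m\log(m+1))$, where $m=\pack_j(G)$. If $G$ is $H$-minor-free, the size is $\cO_{j,H}(m)$.
\end{proposition}

\begin{proposition}[\cite{Kim}]\label{prop:kim}
For all $H$ and $\eta$ there is $a$ with the following property. If an $H$-topological-minor-free graph has a treewidth-$\eta$-modulator of size $s$, then its vertex set is the union of a set of at most $a(s+1)$ vertices and of at most $a(s+1)$ many $a$-protrusions.
\end{proposition}

\begin{proposition}[\cite{FGT}]\label{prop:gamma}
For every apex graph $H$ and every $q$ there is $j$ such that every connected $H$-minor-free graph of treewidth at least $j$ can be contracted to $\Gamma_q$.
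\end{proposition}

\begin{proposition}[Korhonen~\cite{Korhonen}]\label{prop:lean}
For fixed $\kappa$, one can compute in linear time a tree decomposition of a given graph with the following property. Let $X_1,X_2$ be sets of the same size $s\le\kappa$ contained in the bags of nodes $u_1,u_2$, where possibly $u_1=u_2$. If no adhesion set on the path from $u_1$ to $u_2$ has size less than $s$, then $X_1$ and $X_2$ are joined by $s$ disjoint paths.
\end{proposition}

\section{From grids to protrusions}\label{sec:decomp}

In this section we bound the number of disjoint grid minors by the optimum, and deduce that graphs with a small optimum consist of few protrusions. We first dispose of a degenerate case.

\begin{observation}\label{obs:feasible}
If a maximization problem is separable and bidimensional (in either sense), then every graph has a solution.
\end{observation}

\begin{proof}
By separability, induced subgraphs of graphs with a solution have a solution. Hence $K_1$ has one. By contraction-closedness so does every connected graph, and every graph is an induced subgraph of a connected graph.
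\end{proof}

\begin{lemma}\label{lem:packminor}
Let $\Pi$ be a CMSO-definable minor-bidimensional problem that is a minimization problem or is separable. Then there is $q$ such that $\pack_q(G)\le\OPT(G)$ for all $G$.
\end{lemma}

\begin{proof}
As $\Pi$ is minor-closed, it suffices to find $q$ with $\OPT(m\boxplus_q)\ge m$ for all $m\ge1$.

Let $\Pi$ be a minimization problem. Infinitely many of the annotated $0$-boundaried graphs $(\boxplus_j,\emptyset)$ have the same type; let $\boxplus_q$ be one of them. A solution of $m\boxplus_q$ of size less than $m$ misses one of the copies. It remains a solution when this copy is replaced by any $\boxplus_j$ of the same type. Hence $\OPT(\boxplus_j)<m$ for infinitely many $j$, a contradiction.

If $\Pi$ is separable, choose $q$ with $\OPT(\boxplus_q)>f(0)$. Then an optimum solution of $m\boxplus_q$ meets every copy.
\end{proof}

\begin{lemma}\label{lem:packcontr}
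Let $\Pi$ be separable and contraction-bidimensional, and let $H$ be an apex graph. There are $j$ and $c$ such that $\pack_j(G)\le c\cdot\OPT(G)$ for all $H$-minor-free graphs $G$.
\end{lemma}

\begin{proof}
Choose $q\ge3$ with $\OPT(\Gamma_q)\ge2f(1)+2$, and an integer $d$ such that $H$-minor-free graphs have average degree at most $d/2$. Put $q'=(d+1)q+2$, and let $j$ be given by Proposition~\ref{prop:gamma} for $\Gamma_{q'}$.

Suppose first that $G$ is connected and $m=\pack_j(G)\ge1$. Partition $V(G)$ into connected sets $V_1,\dots,V_m$, each containing a $\boxplus_j$ minor. Contracting them gives an $H$-minor-free graph, so at least $m/2$ of them are adjacent to at most $d$ others. Among these we choose pairwise non-adjacent sets $V_i$, $i\in I$, with $|I|\ge m/(2d+2)$.

Fix $i\in I$. Take $V_i$ together with the sets adjacent to it, and contract each of the latter to one \emph{outer} vertex. The resulting graph has treewidth at least $j$, so it contracts to $\Gamma_{q'}$. There are $d+1$ disjoint $q\times q$ subgrids of $\Gamma_{q'}$ that avoid its border, and in one of them no branch set contains an outer vertex. Merge everything outside this subgrid with its corner. This gives $\Gamma_q$, with all outer vertices in the branch set of the corner. Call the other $q^2-1$ branch sets the \emph{cells} of $i$.

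The cells of $i$ lie in $V_i$, and all their other neighbors in $G$ lie in one connected set that avoids the cells of every $i'\in I$. Deleting all cells therefore leaves $G$ connected. Contract this remainder and each cell to single vertices. We obtain a graph $G^*$ that consists of $|I|$ copies of $\Gamma_q$ with a common corner. By separability, an optimum solution of $G^*$ has at least two elements in each copy, hence at least one other than the corner. Since $G^*$ also contracts to $\Gamma_q$, we get
\[
\OPT(G)\ge \frac{m}{2d+2}\qquad\text{and}\qquad \OPT(G)\ge\OPT(\Gamma_q)\ge 2f(0).
\]

Now let $G$ be arbitrary. By Observation~\ref{obs:feasible} we may assume that it has an optimum solution $S$. Each component $C$ with $\pack_j(C)\ge1$ satisfies
\[
|S\cap V(C)|\ge\OPT(C)-f(0)\ge\OPT(C)/2\ge\pack_j(C)/(4d+4).
\]
Summing over the components proves the lemma.
\end{proof}

Lemmata~\ref{lem:packminor} and~\ref{lem:packcontr}, together with Propositions~\ref{prop:ep} and~\ref{prop:kim}, give the following.

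\begin{theorem}\label{thm:decomp}
Let the problem and the class $\cG$ be as in Theorem~\ref{thm:main} or~\ref{thm:linear}. Put $g(k)=k+1$ if $\cG$ excludes a minor, and $g(k)=(k+1)\log(k+2)$ otherwise. There is a constant $a$ such that, for $k\ge0$, the vertex set of every $G\in\cG$ with $\OPT(G)\le k$ is the union of a set of at most $a\,g(k)$ vertices and of at most $a\,g(k)$ many $a$-protrusions.
\end{theorem}

\section{Replacing protrusions}\label{sec:replace}

This section contains the main technical result, Theorem~\ref{thm:replace}, which shrinks a protrusion to size $\cO(k)$ without FII. We prepare for it with a lemma on trees and a lemma on decompositions.

\subsection{A lemma on weighted trees}

Let $T$ be a rooted tree in which every node has at most two children, and let $T_v$ be the subtree below and including $v$. A node is \emph{inner} if it is neither the root nor a leaf. Each inner node $v$ has an integer \emph{rank} $r(v)$. Let $Q$ be a finite set of \emph{states} with a preorder $\preceq$. A \emph{run} $\rho$ assigns a weight $\rho(v)\ge0$ to every node and a state $\rho[v]\in Q$ to every inner node. We write $\rho(T_v)$ for the total weight of $T_v$.

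\begin{lemma}\label{lem:tree}
For all $t$, $Q$, and $\gamma\ge0$ there is $C$ with the following property. Let $T$ have $N$ nodes and at most $t$ distinct ranks, and let $\cR$ be a finite non-empty set of runs. Suppose that for all $\rho,\rho'\in\cR$ and all inner nodes $u,v$:
\begin{description}
\item[(R1)] $\rho(T)\le k$;
\item[(R2)] if $u$ is an ancestor of $v$, $r(u)=r(v)$, and no node between them has smaller rank, then $\rho[v]\preceq\rho[u]$;
\item[(R3)] if $\rho'[v]\preceq\rho[v]$, then $\rho(T_v)\le\rho'(T_v)+\gamma$.
\end{description}
Then $\sum_{v\in V(T)}\max_{\rho\in\cR}\rho(v)\le C(k+N)$.
\end{lemma}

\begin{proof}
By identifying equivalent states we may assume that $\preceq$ is a partial order. We use induction on $t$. If $t=0$, then $N\le3$ and $C=3$ works. Let $t\ge1$ and let $C'$ be the constant for $t-1$.

Call the root and the inner nodes of the smallest rank \emph{heads}. The \emph{block} $T^u$ of a head $u$ is the subtree formed by $u$ and those descendants $v$ for which no head lies strictly between $u$ and $v$. The heads other than $u$ in $T^u$ are leaves of $T^u$, and we call them the \emph{exits} of $u$. Every node lies in at most two blocks. In every run, give the root a new state $\top$ that is larger than all other states. By (R2),
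\begin{equation}\label{eq:exit}
\rho[h]\preceq\rho[u]\quad\text{for every exit $h$ of $u$ and every $\rho\in\cR$.}
\end{equation}
For a head $u$ other than the root and for $q\in Q\cup\{\top\}$, let
\[
D(u,q)=\min\{\rho(T_u)\mid\rho\in\cR,\ \rho[u]\preceq q\}.
\]
For the root we define only $D(\mathrm{root},\top)=k$. Whenever $D(u,q)$ is finite, put
\[
\delta(u,q)=D(u,q)-\sum_{h\text{ exit of }u}D(h,q).
\]
By~\eqref{eq:exit} and (R1), all terms are finite and $\delta(u,q)\ge0$. Telescoping gives
\begin{equation}\label{eq:tele}
D(u,q)=\sum_{v\text{ head in }T_u}\delta(v,q).
\end{equation}

Say that $q$ \emph{occurs} at a head $u$ if $\rho[u]=q$ for some $\rho\in\cR$. In this case we define a family $\cR(u,q)$ of runs on $T^u$. We restrict to $T^u$ the runs $\rho$ with $\rho[u]=q$, and we give each exit $h$ the new weight $\rho(T_h)-D(h,q)$, which is non-negative by~\eqref{eq:exit}. The total weight of such a run is $\rho(T_u)-\sum_hD(h,q)$. By (R3), or by (R1) at the root, this is at most $\delta(u,q)+\gamma$. The weight of the subtree at an inner node of $T^u$ has changed by an amount that does not depend on $\rho$. So (R2) and (R3) still hold, and the smallest rank has disappeared. Let $W(u,q)$ be the sum, over the nodes of $T^u$, of their maximum weight in $\cR(u,q)$. By induction,
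\[
W(u,q)\le C'\bigl(\delta(u,q)+\gamma+|V(T^u)|\bigr).
\]
Let $W(q)$ be the sum of $W(u,q)$ over the heads $u$ at which $q$ occurs. Let $M(q)$ be the set of topmost such heads, and put $\Phi(q)=\sum_{u\in M(q)}D(u,q)$. By~\eqref{eq:tele},
\begin{equation}\label{eq:W}
W(q)\le C'\bigl(\Phi(q)+(\gamma+2)N\bigr).
\end{equation}

We now bound $\Phi$. Clearly $\Phi(\top)=k$. Let $q\ne\top$ and $h\in M(q)$, and choose $\rho$ with $\rho[h]=q$. Let $u$ be the head of which $h$ is an exit, and let $q'=\rho[u]$. Then $q\preceq q'$, and $q\ne q'$ because $h$ is topmost. We have
\[
D(h,q)\le\rho(T_h)=\bigl(\rho(T_h)-D(h,q')\bigr)+D(h,q').
\]
Sum this over all $h\in M(q)$ that lead to the same $q'$. The terms in parentheses are weights of distinct exits in the families $\cR(\cdot,q')$, so they total at most $W(q')$. The nodes $h$ have disjoint subtrees and lie below members of $M(q')$, so by~\eqref{eq:tele} the remaining terms total at most $\Phi(q')$. Hence
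\[
\Phi(q)\le\sum_{q'\succ q}\bigl(W(q')+\Phi(q')\bigr).
\]
Together with~\eqref{eq:W}, downward induction on $q$ shows that $\Phi(q)$ and $W(q)$ are $\cO(k+N)$, with constants depending only on $C'$, $|Q|$, and $\gamma$.

Finally, each node $v$ lies in exactly one block $T^u$ in which it is not an exit, and $\rho(v)$ is its weight in a run of $\cR(u,\rho[u])$. Thus $\sum_v\max_\rho\rho(v)\le\sum_qW(q)$.
\end{proof}

\subsection{Cutting a protrusion into pieces}

A \emph{piece} is a graph $K$ with a labelled independent set, its \emph{top}, and at most two further labelled sets, its \emph{holes}. These sets may overlap. Gluing a boundaried graph to each hole yields a boundaried graph whose labelled set is the top. An annotation of $K$ is a set of vertices outside the top (or a set of edges).

The type of the glued graph depends only on the annotated piece and on the types $\bar\tau$ of the graphs in the holes. Let $c_K(\sigma;\bar\tau)$ be the least size of an annotation of $K$ that produces the type $\sigma$, or $\infty$ if there is none.

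A \emph{tree of pieces} is a rooted tree $T$ with a piece $K_x$ at each node $x$, whose holes correspond to the children of $x$. Gluing the pieces of $T_x$ gives a boundaried graph $P_x$. The \emph{rank} $r(x)$ is the size of the top of $K_x$.

\begin{lemma}\label{lem:pieces}
For every $a$ there is $t$ such that the following holds for every fixed $L\ge40t$. Let $P$ be a boundaried graph with at most $a$ labels, whose $n\ge L$ unlabelled vertices induce a graph of treewidth at most $a$. In polynomial time one can write $P$ as a tree of $N\ge n/L$ pieces such that:
\begin{enumerate}
\item all ranks are at most $t$, and each piece has at most $L+t$ vertices;
\item at least $N/40$ pieces have at most one hole and more than $L/40$ vertices;
\item if a non-root node $x$ is an ancestor of $y$, $r(x)=r(y)$, and no node between them has smaller rank, then every $r(y)$-boundaried graph $J$ is a minor of the graph obtained from $P_x$ by putting $J$ in place of $P_y$.
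\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the set of labelled vertices. Apply Proposition~\ref{prop:lean} to $P-B$ with $\kappa=3(a+2)$. Every bag has fewer than $\kappa$ vertices. Indeed, for any set of $\kappa$ vertices, the graph $P-B$ has a separation of order at most $a+1$ with at most two thirds of the set strictly on either side. Each side then contains $a+2$ vertices of the set, and these two subsets are not joined by $a+2$ disjoint paths.

Root the decomposition, make it binary by copying bags, and add $B$ to every bag. The bags now have size at most $t=\kappa+a$. Moreover, two adhesion sets of equal size $s$ with no smaller adhesion set between them are joined by $s$ disjoint paths. Say that an unlabelled vertex or an edge is \emph{owned} by the topmost node whose bag contains it.

Repeatedly mark a lowest node whose remaining subtree owns more than $L$ vertices, and discard that subtree. This marks at most $n/L$ nodes. Add the root and close under lowest common ancestors to get a set $A$ with $|A|\le4n/L$. Cut all tree edges incident with $A$. Apart from the single nodes of $A$, this leaves at most $2|A|$ subtrees, each with one cut edge above it and at most one below it. In each subtree that has both, also cut an edge with the smallest adhesion set on the path from the upper to the lower cut edge, these two included.

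The resulting parts form the tree $T$. The piece of a part consists of the vertices in its bags and the edges it owns. Its top and holes are the adhesion sets of the adjacent cut edges, and the top of the root piece is $B$. Each part owns at most $L$ vertices, so (1) holds and $n/L\le N\le5|A|\le20n/L$. The parts owning at most $L/40$ vertices own at most $n/2$ vertices in total. Hence at least $n/(2L)\ge N/40$ parts own more than $L/40\ge t$ vertices. Such a part is not a node of $A$, so it has at most one hole. This proves (2).

By transitivity it suffices to prove (3) when $x$ is the nearest proper ancestor of $y$ of rank at most $r(y)$. Between two consecutive cut edges, every adhesion set is at least as large as one of the two. So the tops of $K_x$ and $K_y$ are joined by $r(y)$ disjoint paths. Each path meets each top only in one of its ends, so it lies in $P_x$ and avoids the unlabelled vertices of $P_y$. Working down from the root, we label the top of $K_y$ so that these paths join equal labels. Contracting them exhibits the required minor.
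\end{proof}

\subsection{Replacement without finite integer index}

\begin{theorem}\label{thm:replace}
Let $\Pi$ be a CMSO-definable minor-closed minimization problem, $\cG$ a CMSO-definable class, and $a$ an integer. There are a constant $L$ and a polynomial-time algorithm that, given $G\in\cG$, $k\ge0$, and an $a$-protrusion $R$ with $|R|\ge L(k+1)$, returns a graph $G'\in\cG$ with fewer vertices such that $\OPT(G)\le k$ if and only if $\OPT(G')\le k$.
\end{theorem}

\begin{proof}
Let $t$ be given by Lemma~\ref{lem:pieces}, and let $Q$ be the set of all types with at most $t$ labels. For types with the same number of labels, write $\sigma\preceq\tau$ if there is a constant $\gamma$ with the following property: for every $(J,S)$ of type $\sigma$ there is $(J',S')$ of type $\tau$ such that $J$ is a minor of $J'$ and $|S'|\le|S|+\gamma$. This is a preorder. As $Q$ is finite, one integer $\gamma$ works for all comparable pairs. Let $C$ be the integer constant of Lemma~\ref{lem:tree} for $t+1$ ranks, $Q$, and $\gamma$, and put $\Lambda=80|Q|C$.

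Consider all pieces with at most one hole whose top and hole have size at most $t$. Put two of them in the same \emph{group} if their tops and holes have the same sizes, their tables $c_K$ have the same infinite entries, and the tables $\min\{c_K,\Lambda\}$ are equal. There are finitely many groups. Within a group, associate with $K$ the vector formed by $|V(K)|$ and the finite entries of $c_K$. By Dickson's lemma, finitely many of these vectors are minimal. Hence there is $M$ such that:
\begin{quote}
$(*)$ for every such piece $K$, its group contains a piece $K'$ with at most $M$ vertices and $c_{K'}\le c_K$.
\end{quote}
Let $L=40\max\{M,t\}$. Write $G=P\oplus F$ according to $R$, and apply Lemma~\ref{lem:pieces} to $P$. We get a tree $T$ of $N\ge k+1$ pieces. Since the pieces have bounded size, their tables, like $\preceq$, form a finite amount of data that we build into the algorithm.

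\medskip\noindent{\em Runs.}
A run $\rho$ now chooses, for every node $x$, types $\sigma_x\preceq\tau_x$ with $r(x)$ labels such that $c_x:=c_{K_x}(\sigma_x;\bar\tau)$ is finite, where $\bar\tau$ lists the types $\tau_y$ of the children of $x$. The state of $x$ is $\tau_x$. Its weight is $c_x$ if $\sigma_x=\tau_x$, and $c_x+\gamma$ otherwise. The \emph{root type} of the run is $\tau_{\mathrm{root}}$. Every annotation $S$ of $P$ gives a run of weight at most $|S|$ whose root type is the type of $(P,S)$. Conversely, runs can be realized in larger graphs.

\medskip\noindent{\em Claim 1:} For every run $\rho$ and node $x$ there is $(J',S')$ of type $\tau_x$ such that $P_x$ is a minor of $J'$ and $|S'|\le\rho(T_x)$. Moreover, every run satisfies (R2).

\smallskip\noindent{\em Proof of Claim 1:}
We proceed from the leaves upwards. Glue the graphs obtained for the children of $x$ to $K_x$, and annotate $K_x$ with $c_x$ elements so as to produce the type $\sigma_x$. If $\sigma_x\ne\tau_x$, apply the definition of $\preceq$. This proves the first statement.

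Now let $x$ and $y$ be as in Lemma~\ref{lem:pieces}(3), and let $(J,S)$ be any annotated graph of type $\tau_y$. Repeat the construction, but use $(J,S)$ at $y$. It yields $(J',S')$ of type $\tau_x$ with $|S'|\le|S|+\rho(T_x)$, and $J$ is a minor of $J'$ by Lemma~\ref{lem:pieces}(3). The number $\rho(T_x)$ does not depend on $(J,S)$, so $\tau_y\preceq\tau_x$. This proves the claim.

\medskip\noindent{\em Caps.}
Let $\tau$ be the root type of some run. Let $w_\tau$ be the minimum of $k+1$ and the weights of all runs with root type $\tau$. For a vector $\lambda=(\lambda_x)$ of non-negative integers, the \emph{$\lambda$-weight} of a run is obtained by replacing each $c_x$ with $\min\{c_x,\lambda_x\}$. Call $\lambda$ \emph{safe} if every run with root type $\tau$ has $\lambda$-weight at least $w_\tau$. This can be tested by dynamic programming on $T$. The vector with all entries $k+1$ is safe. We decrease its entries, one unit at a time, until no entry can be decreased without losing safety. Let $\lambda^\tau$ be the result.

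\medskip\noindent{\em Claim 2:} $\sum_x\lambda^\tau_x\le2CN$.

\smallskip\noindent{\em Proof of Claim 2:}
All weights in this proof are $\lambda^\tau$-weights. Let $\cR$ be the set of runs with root type $\tau$ and weight exactly $w_\tau$. Suppose $\lambda^\tau_x>0$. Decreasing this entry by one makes some run lighter than $w_\tau$. That run belongs to $\cR$, and its weight at $x$ is at least $\lambda_x^\tau$. So either $\lambda^\tau=0$, or $\cR$ is non-empty and $\lambda^\tau_x\le\max_{\rho\in\cR}\rho(x)$ for all $x$.

The family $\cR$ satisfies (R1) with the bound $k+1\le N$, and it satisfies (R2) by Claim~1. For (R3), let $\rho,\rho'\in\cR$ choose types with $\tau'_x\preceq\tau_x$ at an inner node $x$. Follow $\rho$ outside $T_x$ and $\rho'$ inside $T_x$, but use the pair $\sigma'_x\preceq\tau_x$ at $x$. This is a run with root type $\tau$ and weight at most $w_\tau-\rho(T_x)+\rho'(T_x)+\gamma$. Safety gives $\rho(T_x)\le\rho'(T_x)+\gamma$. The claim follows from Lemma~\ref{lem:tree}.

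\medskip\noindent{\em The replacement.}
By Claim~2, fewer than $2|Q|CN/\Lambda=N/40$ nodes $x$ have $\lambda^\tau_x>\Lambda$ for some $\tau$. By Lemma~\ref{lem:pieces}(2), there is therefore a node $x$ such that $K=K_x$ has at most one hole and more than $M$ vertices, and $\lambda^\tau_x\le\Lambda$ for all $\tau$. Replace $K$ by the piece $K'$ from $(*)$. This turns $P$ into $P'$, and we return $G'=P'\oplus F$. It has fewer vertices than $G$.

Since $c_{K'}\le c_K$, every annotation of $P$ can be converted into an annotation of $P'$ of the same type and no larger size. Types determine the truth of $\psi$ and $\varphi$. Hence $G'\in\cG$ and $\OPT(G')\le\OPT(G)$.

Conversely, let $G'$ have a solution $S\cup S_F$ of size at most $k$, where $S$ is an annotation of $P'$, of type $\tau$ say, and $S_F$ is the rest. Then $S$ gives a run of weight at most $|S|$ on the modified tree. As $c_K$ and $c_{K'}$ have the same infinite entries, the same types form a run on the original tree. Its $\lambda^\tau$-weight is at most $|S|$, because
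\[
\min\{c_K,\lambda^\tau_x\}\le\min\{c_K,\Lambda\}=\min\{c_{K'},\Lambda\}\le c_{K'}.
\]
By safety, $w_\tau\le|S|\le k$. So some run with root type $\tau$ has uncapped weight at most $|S|$. Claim~1 gives $(J',S')$ of type $\tau$ such that $P$ is a minor of $J'$ and $|S'|\le|S|$. Then $S'\cup S_F$ is a solution of $J'\oplus F$, and $G$ is a minor of $J'\oplus F$. Since $\Pi$ is minor-closed, $\OPT(G)\le k$.
\end{proof}

\subsection{Replacement for separable problems}

For separable problems constant size is enough. The argument is the one used in~\cite{FLST} to prove FII. We include it because we need a version that stays in $\cG$ and keeps the edges on the boundary fixed.

\begin{lemma}\label{lem:sepreplace}
Let $\Pi$ be CMSO-definable and separable, $\cG$ a CMSO-definable class, and $a$ an integer. There are a constant $M$ and a polynomial-time algorithm that, given $(G,k)$ with $G\in\cG$ and an $a$-protrusion $R$ with $|R|>M$, either decides $(G,k)$ or returns an equivalent instance $(G',k')$ with $G'\in\cG$, $|V(G')|<|V(G)|$, and $k'\le k$.
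\end{lemma}

\begin{proof}
Write $G=P\oplus F$, and let $E_0$ be the set of edges of $F$ between labelled vertices. For a boundaried graph $J$ with these labels, let $o(J)$ be the optimum of the graph $J+E_0$. The \emph{profile} of $J$ consists of the type of $(J,\emptyset)$ and a table. For each type $\tau$, the table lists the optimum size of an annotation of type $\tau$ minus $o(J)$, provided that this is a number of absolute value at most $f(a)+a^2$. Otherwise the entry is undefined. There are finitely many profiles, and that of $P$ is computable in polynomial time.

An optimum solution of $J\oplus F$ induces an annotation of $J$ that is optimum for its type. The entry of this type is defined, by separability applied to $V(J)$; the term $a^2$ accounts for the labelled vertices and for $E_0$. So if $P$ has no defined entry, then $G$ has no solution.

For each number of labels, each $E_0$, and each profile with a defined entry, fix a representative with the least value of $o$. Let $M$ bound the sizes of the representatives. Let $P'$ be the representative for $P$, and put $\Delta=o(P)-o(P')\ge0$. In an optimum solution of either $P\oplus F$ or $P'\oplus F$ we can exchange the annotation for one of the same type in the other graph. This shows $\OPT(P'\oplus F)=\OPT(P\oplus F)-\Delta$. We return $(P'\oplus F,k-\Delta)$. The graph is in $\cG$ because $(P,\emptyset)$ and $(P',\emptyset)$ have the same type.
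\end{proof}

\section{Proofs of the kernel bounds}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}]
Let $a$ and $g$ be as in Theorem~\ref{thm:decomp}. A largest $a$-protrusion can be found in polynomial time: for each set $B$ of at most $a$ vertices, take the union of the components of $G-B$ of treewidth at most $a$.

For Theorem~\ref{thm:main} let $h=L(k+1)$, with $L$ from Theorem~\ref{thm:replace}. For Theorem~\ref{thm:linear} let $h=M$, with $M$ from Lemma~\ref{lem:sepreplace}. As long as some $a$-protrusion has more than $h$ vertices, we apply the corresponding replacement. Each step removes a vertex, stays in $\cG$, and does not increase $k$. If $k$ is ever negative, the answer is no for a minimization problem, and yes for a maximization problem by Observation~\ref{obs:feasible}.

Suppose that the process ends with more than $a\,g(k)(h+1)$ vertices. Then $\OPT(G)>k$ by Theorem~\ref{thm:decomp}, which decides the instance. Whenever the instance is decided, we return a fixed instance with the same answer. Otherwise we return the current instance, which has $\cO(g(k)\,h)$ vertices. This gives all the claimed bounds.
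\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Quadratic size is necessary}

We build a problem whose optimum jumps by $\Theta(k)$ at certain graphs embedded in the projective plane. The size of the jump can then be made to depend on the smallest of $\Theta(k)$ protrusions.

\paragraph{Face-width.}
For a graph embedded in the projective plane, the face-width $\fw(G)$ is the least number of vertices on a non-contractible closed curve that meets $G$ only in vertices. Equivalently, it is the least size of a vertex set meeting all one-sided cycles. Any two one-sided cycles intersect, so $G$ has no two disjoint non-planar subgraphs. An embedding and its face-width can be computed in polynomial time. See~\cite{MT} for these facts.

The \emph{M\"obius grid} $W_r$ is $\boxplus_r$ together with the edges $(i,r)(r+1-i,1)$ for $1\le i\le r$, which we count as row edges. It has an obvious embedding in a M\"obius band, and hence in the projective plane.

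\begin{proposition}\label{prop:proj}
Let $G$ be embedded in the projective plane.
\begin{enumerate}
\item {\rm(Fiedler et al.~\cite{FHRR})} The orientable genus of $G$ is $\lfloor\fw(G)/2\rfloor$ if $\fw(G)\ne2$, and at most one if $\fw(G)=2$.
\item {\rm(Gitler et al.~\cite{GHLS})} If $r$ is odd and $\fw(G)\ge r$, then $G$ has the following \emph{projective diamond grid} as a minor. Take the pairs $(i,j)$ with $i$ even, $j$ odd, and $|i|+|j|\le r$. Join those that agree in one coordinate and differ by $2$ in the other, and identify $(i,j)$ with $(-i,-j)$ whenever $|i|+|j|=r$.
\end{enumerate}
\end{proposition}

For $r=4q+1$, the $2q$ central rows and $2q$ of the columns with $|i|\le2q$ of the diamond grid form a subdivision of $W_{2q}$. So face-width $4q+1$ forces a $W_{2q}$ minor.

Let $\theta(G)$ be the least size of a set $X$ such that $G-X$ embeds in the torus. This parameter is minor-monotone. By Proposition~\ref{prop:proj}(1), for a graph embedded in the projective plane,
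\begin{equation}\label{eq:theta}
\theta(G)=\max\{\fw(G)-3,0\}.
\end{equation}
The minimality of $W_r$ with respect to face-width is known~\cite{Randby}; we recall the argument.

\begin{lemma}\label{lem:critical}
For $r\ge4$ we have $\theta(W_r)=r-3$, and $\theta(W')\le r-4$ for every proper minor $W'$ of $W_r$.
\end{lemma}

\begin{proof}
A set of $r-1$ vertices misses some column. It also misses one of the $r$ internally disjoint paths that follow the rows once around the band from this column back to it. That path and a part of the column form a one-sided cycle. Hence $\fw(W_r)\ge r$, and a curve along a column gives equality.

After deleting a row edge or contracting a column edge, a curve across the band meets only $r-1$ vertices. For the other two operations, use a curve that goes once along the band, meets one vertex of each column, and moves by at most one row between consecutive columns. It can be routed through both ends of a given row edge, or through the gap left by a deleted column edge. So it too meets only $r-1$ vertices. Now apply~\eqref{eq:theta}.
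\end{proof}

Let $\ell(G)$ be the least $q\in\{1,2,4,8,\dots\}$ with $\theta(G)\le16q$. Put $\beta(G)=\ell(G)^2$ if $\ell(G)\ge2$, and $\beta(G)=0$ otherwise. To express $\beta$ in CMSO we use certificates. For a power of two $q\ge2$, a \emph{$q$-certificate} in $G$ consists of:
\begin{itemize}
\item a minor model of $W_{2q}$, and a set $Y$ with one vertex from each of the branch sets of $(1,1),\dots,(q,1)$;
\item sets $X_1,\dots,X_{16}$ such that $G-\bigcup_iX_i$ embeds in the torus and each $X_i$ is joined to $Y$ by $|X_i|$ disjoint paths.
\end{itemize}

\begin{lemma}\label{lem:cert}
If $G$ has a $q$-certificate, then $\ell(G)\le q$. If $G$ is projective-planar and $\ell(G)=q\ge2$, then $G$ has a $q$-certificate.
\end{lemma}

\begin{proof}
The first statement holds because $|X_i|\le|Y|=q$. For the second, $\theta(G)>8q$, so $G$ has a $W_{2q}$ minor. Choose its model and $Y$ arbitrarily. Let $X$ be a minimum set such that $G-X$ embeds in the torus, and split it into $16$ sets $X_i$ of size at most $q$.

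Suppose that the paths for $X_i$ do not exist. By Menger's theorem there is a separation $(A,B)$ of order less than $|X_i|$ with $Y\subseteq A$ and $X_i\subseteq B$. For $j\le q$, the rows $j$ and $2q+1-j$ of $W_{2q}$ form a cycle, and these $q$ cycles are disjoint. So one of these cycles and at least three columns have branch sets that avoid $A\cap B$. Together they give a connected non-planar subgraph of $G-(A\cap B)$, with a $K_{3,3}$ minor, that contains a vertex of $Y$. It lies in $A\setminus B$, and therefore $G[B\setminus A]$ is planar. But then deleting $(X\setminus B)\cup(A\cap B)$ also leaves a toroidal graph, and this set is smaller than $X$, a contradiction.
\end{proof}

\paragraph{The problem.}
Let $q\ge2$ be a power of two. Call $G$ \emph{$q$-special} if it has a subgraph $W\cong W_{16q+4}$ such that every component of $G-E(W)$ is planar and contains at most one vertex of $W$. Then $W$ is the only non-planar block of $G$. Attaching planar graphs at single vertices does not change $\theta$, so $\theta(G)=16q+1$ and $\beta(G)=4q^2$.

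The \emph{bead} at $v\in V(W)$ is the component of $G-E(W)$ containing $v$. Let $w(G)$ be the least number of vertices of a bead, minus one. Let $A(G)$ be the set of vertices of $W$ whose bead has a $K_3$ minor, and $B(G)$ the set of those whose bead has a $K_{1,3}$ minor. Call $G$ \emph{good} if $W$ has a cycle that avoids $A(G)$ and contains $B(G)$. Define
\[
b(G)=\begin{cases}
\min\{q^2+w(G),\,4q^2-1\}&\text{if $G$ is $q$-special and good,}\\
\min\{q^2+w(G),\,4q^2\}&\text{if $G$ is $q$-special and not good,}\\
\beta(G)&\text{if $G$ is not special.}
\end{cases}
\]
Let $\mu(G)$ be the least number of edges whose deletion leaves a forest.

\begin{lemma}\label{lem:problem}
There is a CMSO-definable minor-bidimensional minimization problem such that $\OPT(G)=\mu(G)+b(G)$ if $G$ is projective-planar, and $\OPT(G)=\infty$ otherwise.
\end{lemma}

\begin{proof}
In a M\"obius grid, let $E_p$ be the set of the $p^2$ edges $(i,j)(i,j+1)$ with $i,j\le p$. An edge set $S$ is a solution if $G$ is projective-planar and $S$ is the disjoint union of sets $S_1$ and $S_2$, where $G-S_1$ is a forest and one of the following holds:
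\begin{enumerate}
\item $\theta(G)\le16$ and $S_2=\emptyset$;
\item $G$ has a $q$-certificate, and $S_2$ consists of one edge of the model for each edge of $E_q$;
\item $G$ is $q$-special, and $S_2$ consists of $E_q$ and a spanning tree of one bead;
\item $G$ is $q$-special and good, and $S_2$ is $E_{2q}$ minus one edge.
\end{enumerate}
All of this is expressible in CMSO. Embeddability in a fixed surface is given by finitely many excluded minors. A model of a M\"obius grid is described by the sets of contracted, row, column, and twisted edges, and square grids with their coordinates are definable~\cite{CE}. In a grid, the line of slope two through the origin defines doubling and halving of coordinates, and so it defines the powers of two and the index $q$. For the disjoint paths, we ask for a subgraph in which each vertex of $X_i$ lies in a component that meets $Y$ and contains no other vertex of $X_i$.

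By Lemma~\ref{lem:cert}, the least size of a permitted set $S_2$ is $b(G)$. Every permitted $S_2$ is a forest, so it extends to a maximal forest, whose complement can serve as $S_1$. Hence $\OPT(G)=\mu(G)+b(G)$. In particular $\OPT(\boxplus_j)=(j-1)^2$.

The parameters $\mu$ and $\beta$ are minor-monotone, and $b\le\beta$. It remains to prove $b(G')\le b(G)$ when $G'$ arises from $G$ by one deletion or contraction. If $G$ is not special, then $b(G')\le\beta(G')\le\beta(G)=b(G)$. Let $G$ be $q$-special. If the operation is applied to a vertex or an edge of $W$, then $\theta(G')\le16q$ by Lemma~\ref{lem:critical}, so $b(G')\le q^2\le b(G)$. Otherwise $G'$ is $q$-special, and its beads are minors of those of $G$. Then $w$, $A$, and $B$ can only decrease, so a good graph stays good and $b(G')\le b(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the following problem: given a power of two $q\ge2$ (in unary) and sets $A,B\subseteq V(W_{16q+4})$, decide whether some cycle avoids $A$ and contains $B$. Taking $A$ to be the complement of $B$, we see that it contains {\sc Hamiltonian Cycle} on induced subgraphs of the plane grid, which is {\sf NP}-complete~\cite{IPS}. We solve it in polynomial time using a kernel with $o(k^2)$ vertices for the problem of Lemma~\ref{lem:problem}.

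Given $(q,A,B)$, attach to each vertex of $W_{16q+4}$ a bead with $3q^2+1$ vertices. Use a path, a cycle, a star, or a star with one extra edge, so that the resulting graph $G$ has $A(G)=A$ and $B(G)=B$. Let $k=\mu(G)+4q^2-1=\Theta(q^2)$. Then $(G,k)$ is a yes-instance if and only if $G$ is good. The kernel returns an equivalent instance $(G',k')$ with $o(q^4)$ vertices.

In polynomial time we can test whether $G'$ is projective-planar and, if so, compute $\mu(G')$ and, by~\eqref{eq:theta}, $\beta(G')$. We can also test whether $G'$ is special, since this is an isomorphism test for graphs of bounded degree~\cite{Luks}. This determines $\OPT(G')$ unless $G'$ is $q'$-special for some $q'$ and $w(G')\ge3q'^2$. In that case $|V(G')|\ge q'^4$, so $q'<q$ once $q$ exceeds a constant. Moreover, $\OPT(G')$ is then determined by the answer to the single instance $(q',A(G'),B(G'))$, which we solve recursively. Instances with bounded $q$ are solved directly. The recursion has depth at most $\log_2q$, so ${\sf P}={\sf NP}$.
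\end{proof}

\subsection{Apex graphs must be excluded}

A \emph{gadget} between vertices $u$ and $z$ is a path $u\,x\,y\,z$ with new vertices $x,y$, together with a new leaf attached to $x$, or to $y$, or one to each. Let $\mathcal F$ be the family of graphs built as follows. Take vertices $u,a,b$ and the edge $ab$, and attach to $u$ two pendant paths of length $7$. Add one or more gadgets with only an $x$-leaf between $u$ and $a$, and one or more gadgets with only a $y$-leaf between $u$ and $b$. Let $\mathcal Y$ be the class of graphs that can be contracted to a member of $\mathcal F$. It is CMSO-definable, as we can quantify over the set of contracted edges.

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let a vertex set $S$ be a solution if every vertex is within distance $7$ of $S$ and every component that belongs to $\mathcal Y$ contains at least two vertices of $S$. We minimize $|S|$. If $G/e\in\mathcal Y$, then $G\in\mathcal Y$, so the problem is contraction-closed. It is bidimensional because {\sc $7$-Dominating Set} is.

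For separability, let $S$ be optimum and let $t=|\partial(L)|$. Components of $G$ contained in $L$ contribute equally to $|S\cap L|$ and to $\OPT(G[L])$. Every other component of $G$ that meets $L$, and every other component of $G[L]$, contains a vertex of $\partial(L)$. So $S\cap L$ becomes a solution of $G[L]$ after adding $\partial(L)$ and at most $t$ more vertices. Likewise, the union of $S\setminus L$ and an optimum solution of $G[L]$ becomes a solution of $G$ after such an addition. Thus $f(t)=2t$ works.

We reduce from planar {\sc 2-Disjoint Connected Subgraphs}, which is {\sf NP}-complete~\cite{GKLS}. Given a connected planar graph $P$ and disjoint non-empty sets $Z_1,Z_2\subseteq V(P)$, it asks for a partition of $V(P)$ into connected sets $A\supseteq Z_1$ and $B\supseteq Z_2$. Build $G$ from $P$ by adding a vertex $u$, two pendant paths of length $7$ at $u$, and two gadgets between $u$ and each $z\in V(P)$. These gadgets have only an $x$-leaf if $z\in Z_1$, only a $y$-leaf if $z\in Z_2$, and both leaves otherwise. The graph $G-u$ is planar, and every vertex is within distance $7$ of $u$. So $\OPT(G)\le1$ if and only if $G\notin\mathcal Y$. If the partition exists, then contracting $A$, $B$, and the superfluous leaves shows that $G\in\mathcal Y$.

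Conversely, let $G$ contract to $F\in\mathcal F$, and let $U,A,B$ be the branch sets of the vertices $u,a,b$ of $F$. We show in three steps that $(A,B)$ is the required partition.

\smallskip\noindent{\em Step 1: $u\in U$ and $A\cup B\subseteq V(P)$.}
Two components of $G-U$ that avoid $A\cup B$ contain a vertex at distance at least $7$ from $U$. All vertices off the pendant paths are within distance $3$ of $u$. If $u\notin U$, then every component of $G-U$ not containing $u$ lies in the same component of $G-u$ as $U$, and hence within distance $6$ of $U$. This is impossible, so $u\in U$, and the two components are the pendant paths. The set $A\cup B$ is connected, has at least two vertices, and is at distance at least $3$ from $u$. The only vertices off the pendant paths at that distance are those of $P$ and the $y$-leaves, and a $y$-leaf has no neighbor among them. So $A\cup B\subseteq V(P)$.

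\smallskip\noindent{\em Step 2: $A\cup B=V(P)$.}
Otherwise some $z\in V(P)\setminus(A\cup B)$ has a neighbor in $A\cup B$. Then $z$ lies in the branch set of the $y$-vertex of a gadget of $F$. Both gadget paths from $z$ to $u$ in $G$ avoid $A\cup B$, so both meet the branch set of the corresponding $x$-vertex of $F$. This branch set is connected and avoids $z$ and $u$, yet it meets two components of $G-\{z,u\}$, a contradiction.

\smallskip\noindent{\em Step 3: $A\cap Z_2=B\cap Z_1=\emptyset$.}
Let $z\in A$, and let $u\,x\,y\,z$ be the path of one of its gadgets. Its image in $F$ is the path of a gadget between $u$ and $a$. The three inner branch sets of that gadget form a connected set avoiding $u$ and $z$, so they lie within the gadget of $G$. The branch set of the leaf contains neither $x$ nor $y$ and has no neighbor in the branch set of $y$. Hence it is an $x$-leaf, and $z\notin Z_2$. The argument for $B$ is symmetric.

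\smallskip
So the problem is {\sf coNP}-hard on apex graphs for $k=1$. A kernel would reduce these instances to finitely many, giving ${\sf P}={\sf NP}$. Finally, a minor-closed class that excludes no apex graph contains all of them.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with two remarks on the scope of the results and with some open questions.

\medskip\noindent\textbf{Growth on grids.}
Lemma~\ref{lem:packminor} uses only that $\OPT(\boxplus_j)$ is unbounded, and it implies $\OPT(\boxplus_j)\ge\lfloor j/q\rfloor^2$. So a CMSO-definable minor-closed minimization problem is either bounded on planar graphs or bidimensional. Theorem~\ref{thm:main} covers every problem of the second kind.

\medskip\noindent\textbf{Constructiveness.}
As in~\cite{FLST}, the kernels rely on finite tables whose existence we prove but which we do not compute from $\varphi$. In Theorem~\ref{thm:replace} these are the preorder on types and the pieces given by Dickson's lemma.

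\medskip\noindent\textbf{Open questions.}
Theorem~\ref{thm:lower} uses the projective plane, and it concerns kernels, not compressions into other problems. Is the quadratic bound also optimal on planar graphs? We also do not know whether the logarithmic factors for $H$-topological-minor-free graphs are necessary. Finally, Theorem~\ref{thm:apex} shows that kernels for contraction-bidimensional problems on all $H$-minor-free graphs need a hypothesis beyond those of Proposition~\ref{prop:flst}. Finding a natural one, as asked in~\cite{FLST}, remains open.

\begin{thebibliography}{99}

\bibitem{ALS} {\sc S.~Arnborg, J.~Lagergren, and D.~Seese}, {\em Easy problems for tree-decomposable graphs}, J. Algorithms, 12 (1991), pp.~308--340.

\bibitem{BHJK} {\sc C.~Bertram, D.~Haun, M.~V. Jensen, and T.~Korhonen}, {\em Dynamic meta-kernelization}, arXiv:2511.03461, 2025.

\bibitem{BDFH} {\sc H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin}, {\em On problems without polynomial kernels}, J. Comput. Syst. Sci., 75 (2009), pp.~423--434.

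\bibitem{BFLPST} {\sc H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and D.~M. Thilikos}, {\em (Meta) Kernelization}, J. ACM, 63 (2016), pp.~44:1--44:69.

\bibitem{CHJR} {\sc W.~Cames van Batenburg, T.~Huynh, G.~Joret, and J.-F. Raymond}, {\em A tight Erd\H{o}s--P\'osa function for planar minors}, Advances in Combinatorics, 2019:2.

\bibitem{CFM} {\sc Y.~Chen, J.~Flum, and M.~M\"uller}, {\em Lower bounds for kernelizations and other preprocessing procedures}, Theory Comput. Syst., 48 (2011), pp.~803--839.

\bibitem{Courcelle} {\sc B.~Courcelle}, {\em The monadic second-order logic of graphs I: Recognizable sets of finite graphs}, Inform. and Comput., 85 (1990), pp.~12--75.

\bibitem{CE} {\sc B.~Courcelle and J.~Engelfriet}, {\em Graph Structure and Monadic Second-Order Logic}, Cambridge University Press, 2012.

\bibitem{DFHT} {\sc E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos}, {\em Subexponential parameterized algorithms on graphs of bounded genus and $H$-minor-free graphs}, J. ACM, 52 (2005), pp.~866--893.

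\bibitem{FHRR} {\sc J.~R. Fiedler, J.~P. Huneke, R.~B. Richter, and N.~Robertson}, {\em Computing the orientable genus of projective graphs}, J. Graph Theory, 20 (1995), pp.~297--308.

\bibitem{FGT} {\sc F.~V. Fomin, P.~A. Golovach, and D.~M. Thilikos}, {\em Contraction obstructions for treewidth}, J. Combin. Theory Ser. B, 101 (2011), pp.~302--314.

\bibitem{FLMS} {\sc F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh}, {\em Planar $\mathcal F$-deletion: Approximation, kernelization and optimal FPT algorithms}, in Proceedings of FOCS 2012, pp.~470--479.

\bibitem{FLST} {\sc F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos}, {\em Bidimensionality and kernels}, SIAM J. Comput., 49 (2020), pp.~1397--1422; arXiv:1606.05689.

\bibitem{FST} {\sc F.~V. Fomin, S.~Saurabh, and D.~M. Thilikos}, {\em Strengthening Erd\H{o}s--P\'osa property for minor-closed graph classes}, J. Graph Theory, 66 (2011), pp.~235--240.

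\bibitem{GPST} {\sc V.~Garnero, C.~Paul, I.~Sau, and D.~M. Thilikos}, {\em Explicit linear kernels for packing problems}, Algorithmica, 81 (2019); arXiv:1610.06131.

\bibitem{GHLS} {\sc I.~Gitler, P.~Hlin\v{e}n\'y, J.~Lea\~nos, and G.~Salazar}, {\em The crossing number of a projective graph is quadratic in the face-width}, Electron. J. Combin., 15 (2008), R46.

\bibitem{GKLS} {\sc C.~Gray, F.~Kammer, M.~L\"offler, and R.~I. Silveira}, {\em Removing local extrema from imprecise terrains}, Comput. Geom., 45 (2012), pp.~334--349.

\bibitem{IPS} {\sc A.~Itai, C.~H. Papadimitriou, and J.~L. Szwarcfiter}, {\em Hamilton paths in grid graphs}, SIAM J. Comput., 11 (1982), pp.~676--686.

\bibitem{Kim} {\sc E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar}, {\em Linear kernels and single-exponential algorithms via protrusion decompositions}, ACM Trans. Algorithms, 12 (2016), pp.~21:1--21:41.

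\bibitem{Korhonen} {\sc T.~Korhonen}, {\em Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more}, in Proceedings of STOC 2025; arXiv:2411.02658.

\bibitem{Lagergren} {\sc J.~Lagergren}, {\em Upper bounds on the size of obstructions and intertwines}, J. Combin. Theory Ser. B, 73 (1998), pp.~7--40.

\bibitem{Luks} {\sc E.~M. Luks}, {\em Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. Syst. Sci., 25 (1982), pp.~42--65.

\bibitem{MT} {\sc B.~Mohar and C.~Thomassen}, {\em Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Randby} {\sc S.~P. Randby}, {\em Minimal embeddings in the projective plane}, J. Graph Theory, 25 (1997), pp.~153--163.

\bibitem{RS} {\sc N.~Robertson and P.~D. Seymour}, {\em Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B, 41 (1986), pp.~92--114.

\bibitem{SW} {\sc R.~Sharma and M.~W{\l}odarczyk}, {\em Protrusion decompositions revisited: Uniform lossy kernels for reducing treewidth and linear kernels for hitting disconnected minors}, in Proceedings of STACS 2026; arXiv:2601.08424.

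\bibitem{Thomas} {\sc R.~Thomas}, {\em A Menger-like property of tree-width: The finite case}, J. Combin. Theory Ser. B, 48 (1990), pp.~67--76.

\end{thebibliography}

\end{document}
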